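\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Qb}{{\overline{\mathbb Q}}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}
\title[Non-integrable logarithmic connections]{Chern--Simons Classes of Non-integrable Logarithmic Connections}
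\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{}
A connection on a bundle over a projective manifold makes its Chern classes homologous to zero, and Chern--Simons theory studies what is left of them. For integrable connections, Reznikov \cite{Re} proved that the Abel--Jacobi invariants are torsion in codimension $n\ge2$. Iyer and Simpson \cite{IS1}, \cite{IS2} treat logarithmic poles with nilpotent residues. Bloch and Esnault \cite{BE} ask whether these Chern classes are also torsion in the Griffiths group.

Much less is known without integrability, and \cite{BE} opens by pointing to the lack of examples. Esnault and Srinivas \cite{ES} showed that for $n\ge2$ only countably many Abel--Jacobi invariants occur on a given manifold. This leaves open whether they are torsion.

In this paper we allow logarithmic poles, and we find that the answer is then arithmetic. Over $\Qb$, every algebraically trivial cycle on every smooth projective variety comes from a logarithmic connection. Over a larger field there is an obstruction with values in absolute K\"ahler differentials, and up to incidence equivalence it is the only one.

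\subsection{}\label{intro:def}
The ground field $k$ is algebraically closed of characteristic $0$. Varieties, curves included, are smooth, projective and connected. A subscript $k$ on an abelian group means $\otimes_{\mathbb Z}\,k$.

Let $\nabla:E\to E\otimes\Omega^1_Y(\log D)$ be a connection, not assumed integrable, with residue $\Gamma_v$ along the component $i_v:D_v\to Y$ of a normal crossings divisor. We attach to it classes
$$N_n(E,\nabla)\in CH^n(Y)_k,$$
which are homologous to zero for $n>0$. They are the Newton classes $N_n(E)=n!\,{\rm ch}_n(E)$, corrected by the residues. For instance
\begin{equation}\label{eq:N2}
N_2(E,\nabla)=N_2(E)+2\sum_{v,\lambda}\lambda\, i_{v*}c_1(E_{v,\lambda})
+\sum_{v,w}\Tr(\Gamma_v\Gamma_w)\,D_v\cdot D_w,
\end{equation}
where the $E_{v,\lambda}$ are the generalized eigenbundles of $\Gamma_v$. This is the expression familiar from parabolic Chern characters (cf.\ \cite{IS3}). The correction vanishes when there are no poles, and also when $\nabla$ is integrable with nilpotent residues.

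A class $z\in CH^n(X)_k$ will be called a {\it Chern--Simons cycle} if $z=p_*N_n(E,\nabla)$ for some alteration $p:Y\to X$ and some logarithmic connection on $Y$.

Here is a first example. Let $C$ be the elliptic curve $y^2+y=x^3-x$, and let $u$ be the coordinate on $\PP^1$. The matrix
\begin{equation}\label{eq:ex}
\begin{pmatrix}0& x\,\dlog\bigl(1+\frac1{uy}\bigr)\\ \dlog(1-u)&0\end{pmatrix}
\end{equation}
defines a logarithmic connection of rank $2$ on a blowup of $C\times\PP^1$. The image of $N_2(E,\nabla)$ in the Albanese variety is $-20P$, where $P=(0,0)$ is a point of infinite order.

\subsection{}
The main result says that this behaviour is universal.

\begin{thm}\label{thm:main}
Let $X$ be a variety over $k=\Qb$, and let $n\ge2$. Every algebraically trivial class $z\in CH^n(X)_k$ is a Chern--Simons cycle. One can arrange that $E$ is a direct sum of line bundles and that $N_m(E,\nabla)=0$ for $0<m<n$.
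\end{thm}

\subsection{}\label{intro:rigid}
This fails over every other field $k$ (see \ref{ex:transc}). To state what is true in general, call a class $a\in\Pic(C)_k$ on a curve {\it rigid} if it lies in the kernel of the $k$-linear cycle map
$$\cl:\Pic(C)_k\to H^1(C,\Omega^1_{C/\Q}).$$
For $k=\Qb$ this only says that $\deg a=0$.

Let $d=\dim X$. A correspondence $\gamma\in CH^{d-n+1}(X\times C)$ carries $z\in CH^n(X)_k$ to $\gamma_*z\in\Pic(C)_k$. We call $z$ {\it rigid} if $\gamma_*z$ is rigid for all $C$ and $\gamma$. Two classes are {\it incidence equivalent} if they have the same image under every $\gamma_*$. For zero-cycles of degree $0$ this means having the same Albanese image. For algebraically trivial cycles of codimension $2$ over $\C$ it means having the same Abel--Jacobi invariant \cite{Mu}.

\begin{thm}\label{thm:general}
Let $X$ be a variety over $k$, and let $n\ge2$.
\begin{enumerate}
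\item[(i)] Every Chern--Simons cycle in $CH^n(X)_k$ is rigid.
\item[(ii)] Every rigid, algebraically trivial class in $CH^n(X)_k$ is incidence equivalent to an algebraically trivial Chern--Simons cycle.
\end{enumerate}
\end{thm}

Taking $n=d$, this determines all Albanese invariants of logarithmic connections on any variety of dimension at least $2$.

\subsection{}
The proof passes through a statement in which no bundles appear. Classically, a divisor is algebraically trivial exactly when it is the residue of a differential of the third kind. A section $q$ of $\Omega^1_Y(\log D)^{\otimes n}$ has a residue $\Res q\in CH^n(Y)_k$, and over $\Qb$ the classical theorem persists in all codimensions.

\begin{thm}\label{thm:third}
Let $X$ be a variety over $k=\Qb$, and let $n\ge2$. A class $z\in CH^n(X)_k$ is algebraically trivial if and only if $z=p_*\Res q$ for a birational morphism $p:Y\to X$ and a logarithmic symmetric differential $q$ of degree $n$ on $Y$.
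\end{thm}

The idea is as follows. Let $t$ and $g$ be functions on a curve $C$, with the poles of $g$ bounded by the zeros of $t$. Then $g\dlog(1-t)$ is of the third kind. On the $n$-fold $u_1\cdots u_n=t$ over $C$, the differential
$$g\,\dlog(1-u_1)\otimes\cdots\otimes\dlog(1-u_n)$$
turns out to be logarithmic, and its residue projects to that of $g\dlog(1-t)$. In section \ref{sec:symbols} we show that these residues span the rigid classes on $C$. For this we build a derivation of $k(C)$ out of any linear form which kills them. In section \ref{sec:proofs} we carry the differentials over to $X$ along correspondences.

\subsection{}
Two questions are not settled here. The connections we construct have poles, with residues that are in general not nilpotent, so we do not decide whether the invariants of \cite{ES} are torsion. Nor do we answer the basic question of \cite{BE}. We do show in section \ref{sec:griff} that the image of $N_n(E,\nabla)$ in the Griffiths group is independent of $\nabla$. So the freedom exploited here, which is that of changing the connection on a fixed bundle, stops at the Griffiths group.

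\subsection{}
That $N_n(E,\nabla)$ is homologous to zero is a form of the residue formula of Ohtsuki \cite{Oh} and Esnault--Viehweg \cite{EV}. Part (i) of theorem \ref{thm:general} is a logarithmic version of the rigidity behind \cite{ES}. The nearest existence result known to us is due to Barbassa \cite{Ba}. He shows that the defects of the Baum--Bott formula in $CH^2(X)_\C$, for foliations given by closed rational forms, span $\Pic^0(X)_\C\cdot CH^1(X)_\C$. No arithmetic condition arises there.

The map $\Res$ factors through the standard map from piecewise polynomials to the Chow ring (cf.\ \cite{MPS}). The equation $u_1\cdots u_n=t$ is borrowed from the Euler integral for hypergeometric functions. Theorem \ref{thm:symbols} is modelled on the appearance of K\"ahler differentials in the Dehn--Sydler theorem \cite{Je}. Step 2 of its proof uses the symmetry underlying Cathelineau's four-term relation \cite{Ca}.

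\section{Logarithmic Connections}

\subsection{}
A {\it pair} $(Y,D)$ is a variety with a simple normal crossings divisor $D=\sum D_v$, such that every intersection of components is connected or empty. The last condition can always be reached by blowing up strata. A morphism of pairs $\psi:(Y',D')\to(Y,D)$ is a morphism with $\psi^{-1}(D)\subset D'$.

Let $\bv=(v_1,\ldots,v_j)$ be a sequence of indices, with repetitions allowed. Write $i:D_\bv=D_{v_1}\cap\cdots\cap D_{v_j}\to Y$ for the inclusion. For $\xi\in CH^*(D_\bv)_k$ put
\begin{equation}\label{eq:bracket}
\langle\bv,\xi\rangle=i_*\Bigl(\xi\cdot\prod_v D_v^{\,m_v-1}\Bigr).
\end{equation}
Here $v$ runs over the distinct entries of $\bv$, and $m_v$ is the number of times $v$ occurs. Thus $\langle\bv,1\rangle=D_{v_1}\cdots D_{v_j}$. For the empty sequence, $D_\bv=Y$ and $\langle\bv,\xi\rangle=\xi$.

\subsection{}
An endomorphism $\alpha$ of a bundle $E$ on a variety has constant characteristic polynomial. Hence $E$ is the direct sum of the generalized eigenbundles $E_\lambda$. Put
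$$N_m(E,\alpha)=\sum_\lambda\lambda\,N_m(E_\lambda).$$
In particular $N_0(E,\alpha)=\Tr\alpha$.

\begin{lem}\label{lem:trace}
The map $\alpha\mapsto N_m(E,\alpha)$ is $k$-linear and vanishes on commutators.
\end{lem}
\begin{proof}
By the Krull--Schmidt theorem \cite{At}, $E=\bigoplus E_i^{\oplus r_i}$ with the $E_i$ indecomposable and pairwise non-isomorphic. The quotient of $\End E$ by its radical is $\prod M_{r_i}(k)$. Let ${\rm tr}_i$ be the trace on the $i$-th factor. The image of an idempotent $e$ contains $E_i$ with multiplicity ${\rm tr}_i(e)$. Apply this to the projectors $e_\lambda$ onto the $E_\lambda$. Since $\alpha-\sum\lambda e_\lambda$ is nilpotent, we get $N_m(E,\alpha)=\sum_i{\rm tr}_i(\alpha)N_m(E_i)$.
\end{proof}

\subsection{}
Let $E$ be a bundle on a pair $(Y,D)$. A {\it system} is a collection $\alpha=(\alpha_v)$ with $\alpha_v\in\End(E|D_v)$. Given systems $\alpha^1,\ldots,\alpha^j$, set
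\begin{equation}\label{eq:T}
T_m(\alpha^1,\ldots,\alpha^j)=\sum_{\bv}\bigl\langle\bv,\,N_m(E|D_\bv,\ \alpha^1_{v_1}\cdots\alpha^j_{v_j})\bigr\rangle\in CH^{m+j}(Y)_k.
\end{equation}
By lemma \ref{lem:trace}, this is multilinear and invariant under cyclic permutations. For $j=0$ it is $N_m(E)$. We write $\alpha^{[j]}$ for the system $\alpha$ repeated $j$ times.

\begin{defn}
For a logarithmic connection $\nabla$ on $E$, with system of residues $\Gamma$, put
$$N_n(E,\nabla)=\sum_{j=0}^n\binom nj\,T_{n-j}(\Gamma^{[j]}).$$
\end{defn}

For $n=2$ this is \eqref{eq:N2}. The classes are additive in direct sums. In rank one,
\begin{equation}\label{eq:rankone}
N_n(L,\nabla)=\Bigl(c_1(L)+\sum_v\Gamma_vD_v\Bigr)^n.
\end{equation}
The exterior derivative is a connection on $\sO(\sum a_vD_v)$ with residues $-a_v$, so its classes vanish for $n>0$.

\section{Rigidity}\label{sec:rigid}

\subsection{}
We use the groups $H^p(Y,\Omega^q_{Y/\Q})$. They are direct limits of the Hodge cohomology groups of models of $Y$ over smooth, finitely generated $\Q$-subalgebras of $k$. As a consequence they have products, pullbacks, direct images and cycle classes, with the usual compatibilities (\cite{CR}, \S\S2--3). By the projection formula, correspondences act linearly over $\Omega^*_{k/\Q}$. We extend the cycle class $k$-linearly to
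$$\cl:CH^n(Y)_k\to H^n(Y,\Omega^n_{Y/\Q}).$$

For a smooth divisor $i:Z\to Y$, the direct image is the boundary map of the residue sequence. It is therefore defined with coefficients in any bundle $F$ on $Y$:
$$i_*:H^p(Z,F\otimes\Omega^p_{Z/\Q})\to H^{p+1}(Y,F\otimes\Omega^{p+1}_{Y/\Q}).$$
It is natural in $F$, satisfies the projection formula, and commutes with transversal base change. Moreover
\begin{equation}\label{eq:self}
i^*i_*\alpha=\alpha\cdot i^*\cl(Z)\qquad\text{for }\alpha\in H^0(Z,F).
\end{equation}
Indeed, the left side is the boundary of $\alpha$ for the extension
$$0\to\Omega^1_{Z/\Q}\to\Omega^1_{Y/\Q}(\log Z)|Z\to\sO_Z\to0$$
tensored with $F$, and the boundary of $1$ is $i^*\cl(Z)$.

\subsection{}
Let $\at\in H^1(Y,\mathcal End\,E\otimes\Omega^1_{Y/\Q})$ be the absolute Atiyah class of $E$, with the sign for which $\Tr(\at^m)=\cl N_m(E)$. For a system $\alpha$ put $[\alpha]=\sum_v i_{v*}\alpha_v$, an element of the same group.

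\begin{lem}\label{lem:class}
The class $[\alpha]$ commutes with $\at$, and
$$\cl T_m(\alpha^1,\ldots,\alpha^j)=\Tr\bigl([\alpha^1]\cdots[\alpha^j]\at^m\bigr).$$
More precisely, for $j\ge1$ the terms of \eqref{eq:T} with $v_1=v$ add up to $i_{v*}\xi_v$, where $\xi_v\in CH^{m+j-1}(D_v)_k$ and
$$\cl\xi_v=\Tr\bigl(\alpha^1_v\cdot i_v^*([\alpha^2]\cdots[\alpha^j]\at^m)\bigr).$$
\end{lem}
\begin{proof}
The Atiyah class of $E|D_v$ commutes with all endomorphisms, by naturality. The first assertion follows from the projection formula.

Next, for an endomorphism $\alpha$ of a bundle $E$ on any variety,
\begin{equation}\label{eq:tralpha}
\Tr(\alpha\at^m)=\cl N_m(E,\alpha).
\end{equation}
To see this, decompose $E$ into generalized eigenbundles. It remains to show that the left side is zero for nilpotent $\alpha$. Pullback by a birational morphism of varieties is injective. So we may assume that $E$ has a filtration by subbundles which is strictly lowered by $\alpha$. Using local connections which preserve the filtration, we represent $\at$ by a cocycle which preserves it. The trace then vanishes as a cocycle.

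Now fix $\bv$ and put $Z_l=D_{v_1}\cap\cdots\cap D_{v_l}$. Consider the restriction to $Z_{l-1}$ of $i_{v_l*}\alpha^l_{v_l}$. If $v_l$ is a new index, it is the direct image of $\alpha^l_{v_l}|Z_l$, by transversality. If $v_l$ has occurred before, it is $\alpha^l_{v_l}\cdot\cl(D_{v_l})$, by \eqref{eq:self}. By induction and the projection formula,
$$\alpha^1_{v_1}\cdot i_{v_1}^*\bigl(i_{v_2*}\alpha^2_{v_2}\cdots i_{v_j*}\alpha^j_{v_j}\cdot\at^m\bigr)$$
is the direct image under $D_\bv\to D_{v_1}$ of
$$\alpha^1_{v_1}\cdots\alpha^j_{v_j}\cdot\at^m\cdot\prod_v\cl(D_v)^{m_v-1}.$$
Take traces, apply \eqref{eq:tralpha} on $D_\bv$, and sum over $\bv$.
\end{proof}

\subsection{}\label{subsec:beta}
Let $\nabla$ be a logarithmic connection on $E$, and put $\beta=\at+[\Gamma]$.

\begin{prop}\label{prop:rigid}
The class $\beta$ maps to zero in $H^1(Y,\mathcal End\,E\otimes\Omega^1_{Y/k})$, and
$$\cl N_n(E,\nabla)=\Tr(\beta^n)\in\Omega^n_{k/\Q}\cdot H^n(Y,\sO_Y).$$
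\end{prop}
\begin{proof}
The first statement is the argument of \cite{EV}, Appendix B. Choose regular connections $\nabla_i$ on an open cover. The forms $\nabla-\nabla_i$ are local liftings of $\Gamma$ in the residue sequence, and their differences give the Atiyah cocycle. So relative to $k$ we have $\at=\pm[\Gamma]$, with a universal sign. The example $(\sO(D_v),d)$ shows that the sign is minus.

By the exact sequence
$$0\to\sO_Y\otimes_k\Omega^1_{k/\Q}\to\Omega^1_{Y/\Q}\to\Omega^1_{Y/k}\to0,$$
it follows that $\beta\in\Omega^1_{k/\Q}\cdot H^1(Y,\mathcal End\,E)$. The equality $\cl N_n(E,\nabla)=\Tr(\beta^n)$ is lemma \ref{lem:class} together with the binomial formula.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:general} (i)]
Let $z=p_*N_n(E,\nabla)$ and $\gamma\in CH^{d-n+1}(X\times C)$. The map $\gamma_*p_*$ is linear over $\Omega^*_{k/\Q}$. It sends $H^n(Y,\sO_Y)$ to $H^1(C,\Omega^{1-n}_{C/\Q})$, which is zero as $n\ge2$. By the proposition, $\cl(\gamma_*z)=0$.
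\end{proof}

\section{Residues of Differentials}\label{sec:res}

\subsection{}
An {\it $n$-differential} on a pair $(Y,D)$ is a global section $q$ of $\Omega^1_Y(\log D)^{\otimes n}$, the forms being taken relative to $k$. Let $\res_v:\Omega^1_Y(\log D)\to\sO_{D_v}$ be the residue. For $\bv=(v_1,\ldots,v_n)$,
$$q_\bv=(\res_{v_1}\otimes\cdots\otimes\res_{v_n})(q)$$
is a regular function on $D_\bv$, hence a constant. We take it to be $0$ if $D_\bv$ is empty. Define
\begin{equation}
\Res q=\sum_\bv q_\bv\,D_{v_1}\cdots D_{v_n}\in CH^n(Y)_k.
\end{equation}
This does not change if $q$ is replaced by its symmetrization.

\begin{lem}\label{lem:pull}
For a morphism of pairs $\psi:(Y',D')\to(Y,D)$, one has $\Res\psi^*q=\psi^*\Res q$.
\end{lem}
\begin{proof}
Write $\psi^*D_v=\sum_w m_{vw}D'_w$. Then $\res_w\circ\,\psi^*=\sum_v m_{vw}\,\psi^*\circ\res_v$. Hence
$$(\psi^*q)_\bw=\sum_\bv m_{v_1w_1}\cdots m_{v_nw_n}\,q_\bv$$
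whenever $D'_\bw\ne\emptyset$. Multiply by $D'_{w_1}\cdots D'_{w_n}$ and sum over $\bw$.
\end{proof}

\begin{prop}\label{prop:alg}
For $n\ge1$, the class $\Res q$ is algebraically trivial.
\end{prop}
\begin{proof}
Let $\bw=(v_1,\ldots,v_{n-1})$ be such that $Z=D_\bw$ is non-empty. Taking residues in the first $n-1$ factors of $q$ gives a global section of the middle term of the exact sequence
$$0\to\Omega^1_Z\to\Omega^1_Y(\log D)|Z\to\bigoplus_v\sO_{Z\cap D_v}\to0.$$
Its image on the right is $(q_{\bw,v})_v$. The section $1$ of $\sO_{Z\cap D_v}$ lifts locally to $\dlog$ of an equation of $D_v$, so its boundary is the class of $\sO(D_v)|Z$. Therefore
$$P_\bw=\sum_v q_{\bw,v}\,D_v|Z\in\Pic(Z)_k$$
has class zero in $H^1(Z,\Omega^1_Z)$. By Hodge theory $NS(Z)_k$ injects into this group, so $P_\bw\in\Pic^0(Z)_k$. Finally $\Res q=\sum_\bw\langle\bw,P_\bw\rangle$.
\end{proof}

\begin{lem}\label{lem:descent}
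Let $p:Y\to X$ be an alteration and $q$ an $n$-differential on $(Y,D)$. There are a birational morphism $p':X'\to X$ and an $n$-differential $q'$ on a pair $(X',D')$ with $p'_*\Res q'=p_*\Res q$.
\end{lem}
\begin{proof}
By lemma \ref{lem:pull} we may pull $q$ back to a further alteration and divide by the degree. So we may assume that $k(Y)/k(X)$ is Galois, with group $G$. Then $q'=\sum_{\sigma\in G}\sigma^*q$ is a rational tensor on $X$. Choose $(X',D')$ such that $q'$ is regular outside $D'$. Choose a pair $(Y',D'')$ with function field $k(Y)$, such that the natural map $f:Y'\to X'$ and all the maps $\sigma:Y'\to Y$ are morphisms of pairs.

Over the generic point of a component of $D'$, the map $f$ is finite and tamely ramified. So $f^*\Omega^1_{X'}(\log D')=\Omega^1_{Y'}(\log D'')$ there. Since $f^*q'$ is logarithmic, $q'$ is logarithmic in codimension one, and hence everywhere. Lemma \ref{lem:pull} gives $f^*\Res q'=\sum_\sigma\sigma^*\Res q$. Push this forward to $X$ and divide by $|G|$.
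\end{proof}

\subsection{}
Call $q$ {\it split} if there are line bundles $M_1,\ldots,M_n$, maps $\theta_i:M_i\to\Omega^1_Y(\log D)$, and a section $s$ of $M_1\otimes\cdots\otimes M_n$, such that
$$q=(\theta_1\otimes\cdots\otimes\theta_n)(s).$$
Pullbacks and scalar multiples of split differentials are split. After blowing up $Y$ and enlarging $D$, we may assume that each $M_i$ is the bundle of a divisor supported in $D$.

\begin{prop}\label{prop:cyclic}
Let $q$ be split, with the $M_i$ of this form, and let $n\ge2$. There is a logarithmic connection $\nabla$ on a direct sum $E$ of $n$ line bundles, such that
$$N_m(E,\nabla)=0\quad(0<m<n),\qquad N_n(E,\nabla)=n\Res q.$$
\end{prop}
\begin{proof}
Put $L_0=\sO$, $L_i=(M_1\otimes\cdots\otimes M_i)^{-1}$, and $E=L_0\oplus\cdots\oplus L_{n-1}$. The exterior derivative defines a logarithmic connection $d$ on $E$, with $N_m(E,d)=0$ for $m>0$.

We view $\theta_i$ as a map $L_{i-1}\to L_i\otimes\Omega^1_Y(\log D)$, and $s$ as a map $L_n\to L_0$. Then $\theta_1,\ldots,\theta_{n-1},s\theta_n$ are the entries of a map $\phi:E\to E\otimes\Omega^1_Y(\log D)$ which permutes the summands cyclically. Let $\phi_v$ be its residues.

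By multilinearity, $N_m(E,d+c\phi)$ is a polynomial in $c\in k$ of degree at most $m$, without constant term. Let $\zeta$ be a primitive $n$-th root of unity. The automorphism of $E$ which is $\zeta^i$ on $L_i$ carries $d+c\phi$ to $d+\zeta c\phi$. So the polynomial involves only powers of $c^n$, and it vanishes for $m<n$. For $m=n$ it equals
$$c^n\sum_\bv\Tr(\phi_{v_1}\cdots\phi_{v_n})\,D_{v_1}\cdots D_{v_n}.$$
The diagonal entry of $\phi_{v_1}\cdots\phi_{v_n}$ on $L_i$ is $q_{\bv'}$, where $\bv'$ is obtained from $\bv$ by a permutation depending only on $i$. The sum is therefore $n\Res q$. Take $\nabla=d+\phi$.
\end{proof}

\section{Symbols on Curves}\label{sec:symbols}

\subsection{}
Let $C$ be a curve with function field $K$. Let $t\in K$ be non-constant, and let $g$ be a global section of the invertible sheaf $\sO_C+\sO_C\,t^{-1}\subset K$. Locally on $C$ we can write $g=g_0+g_1/t$ with $g_0,g_1$ regular. The identity
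\begin{equation}\label{eq:basic}
\dlog(1-u)=u\,\dlog(1-u^{-1})
\end{equation}
gives
\begin{equation}\label{eq:one}
g\dlog(1-t)=g_0\dlog(1-t)+g_1\dlog(1-t^{-1}).
\end{equation}
So this form has simple poles. We define the {\it symbol} $[g,t]\in\Pic(C)_k$ to be the class of its residue divisor.

Consider the residue sequence of $\Omega^1_{C/\Q}(\log S)$, for $S\subset C$ finite. It shows that a divisor with coefficients in $k$ has rigid class if and only if it is the residue of a global absolute logarithmic form. Since \eqref{eq:one} also holds for absolute differentials, symbols are rigid.

\begin{thm}\label{thm:symbols}
The symbols span the space of rigid classes in $\Pic(C)_k$.
\end{thm}
\begin{proof}
Let $\ell:\Pic(C)_k\to k$ be a linear form which vanishes on all symbols. We must show that it vanishes on rigid classes. Write $\ell_c$ for its value on a point $c$, and put $V=H^0(C,\Omega^1_{C/k})$.

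Say that $\xi\in\Omega^1_{K/k}$ is {\it adapted} to $f\in K^*$ if $\xi-\ell_c\dlog f$ is regular at $c$, for every $c\in C$. Two forms adapted to $f$ differ by an element of $V$. If $\xi,\xi'$ are adapted to $f,f'$, then $\xi\pm\xi'$ is adapted to $f\cdot(f')^{\pm1}$. Our aim is a derivation $\partial:K\to\Omega^1_{K/k}$ such that $\partial f/f$ is adapted to $f$ for all $f$.

Call a finite sequence in $K$ {\it free} if it is linearly independent over $k$ and its span $W$ is such that $W\otimes_kV\to\Omega^1_{K/k}$ is injective. Fix a point of $C$, let $\ord$ be its valuation, and let $r$ be twice the genus. Non-zero elements of $V$ have order between $0$ and $r$. So a sequence is free as soon as the orders of its terms differ pairwise by more than $r$.

\medskip\noindent{\bf Step 1.} {\it For non-constant $u$ there are forms $\xi,\xi'$, adapted to $u$ and $1-u$, with $u\xi+(1-u)\xi'=0$.}

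Put $M=\sO_C+\sO_C\,u$ and $\omega=du/(u(1-u))$. The collection $(\ell_c\omega)_{c\in C}$ of principal parts defines a class in $H^1(C,\Omega^1_C\otimes M^{-1})$. Its pairing with $g\in H^0(C,M)$ is
$$\sum_c\ell_c\res_c(g\omega)=-\ell\bigl([g,u^{-1}]\bigr)=0.$$
By Serre duality the class is zero. Thus there is a rational form $\eta$ with $\eta-\ell_c\omega\in(\Omega^1_C\otimes M^{-1})_c$ for all $c$. Since $u$ and $1-u$ are sections of $M$, we may take $\xi=(1-u)\eta$ and $\xi'=-u\eta$.

If $(1,u)$ is free, then $\xi$ and $\xi'$ are unique. In that case we write $\xi=\mu(u)$. By symmetry $\xi'=\mu(1-u)$, so that
\begin{equation}\label{eq:two}
u\,\mu(u)+(1-u)\,\mu(1-u)=0.
\end{equation}

\medskip\noindent{\bf Step 2.} {\it If $(1,u,uw)$ is free, then $\mu(uw)=\mu(u)+\mu(w)$.}

The sequences $(1,u)$, $(1,w)$ and $(1,uw)$ are free, so all terms are defined. The substitution
$$x=1-u,\qquad y=u(1-w),\qquad z=uw$$
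identifies the pairs $(u,w)$ in question with the free triples $(x,y,z)$ of sum $1$. For such a triple, the equation $x\xi_x+y\xi_y+z\xi_z=0$ has at most one solution in forms adapted to $x,y,z$. By \eqref{eq:two}, applied to $u$ and to $w$, one solution is
$$\xi_x=\mu(x),\qquad\xi_y=\mu(u)+\mu(1-w),\qquad\xi_z=\mu(u)+\mu(w).$$
So the unique solution has $\xi_x=\mu(x)$. Applying this to the triple $(z,y,x)$, we find that it also has $\xi_z=\mu(z)$. This is the assertion.

\medskip\noindent{\bf Step 3.} {\it Construction of $\partial$.}

By step 2, $\mu$ is a homomorphism on the semigroup $\Sigma=\{u\in K^*:\ord u>r\}$. Every element of $K^*$ is a quotient of two elements of $\Sigma$. So $\mu|\Sigma$ extends to a homomorphism $\lambda:K^*\to\Omega^1_{K/k}$, and $\lambda(f)$ is adapted to $f$. Put $\partial f=f\lambda(f)$ and $\partial0=0$. The Leibniz rule holds, and $\partial(-f)=-\partial f$.

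Let $u\in\Sigma$, and choose $w$ with $\ord w>\ord u+r$. The sequence $(1,1-u,(1-u)w)$ has the same span as $(1,u,(1-u)w)$, so it is free. Step 2 gives
$$\lambda(1-u)=\mu((1-u)w)-\mu(w)=\mu(1-u).$$
By \eqref{eq:two} we get $\partial(1-u)=-\partial u$. Taking $u=-y/x$ and using the Leibniz rule, we conclude that $\partial(x+y)=\partial x+\partial y$ whenever $\ord y>\ord x+r$. For arbitrary $x$ and $y$, choose $h$ of sufficiently negative order. Then
$$\partial h+\partial(x+y)=\partial(h+x+y)=\partial(h+x)+\partial y=\partial h+\partial x+\partial y.$$
Hence $\partial$ is a derivation.

\medskip\noindent{\bf Step 4.} {\it Conclusion.}

The derivation defines a $K$-linear map $\rho:\Omega^1_{K/\Q}\to\Omega^1_{K/k}$, with $\rho(\dlog f)=\lambda(f)$. Let $\alpha$ be a global absolute logarithmic form, with residue divisor $\sum a_c\,c$. At a point $c$, it is an $\sO_{C,c}$-linear combination of forms $\dlog f$. Since $\lambda(f)$ is adapted to $f$, the form $\rho(\alpha)$ has residue $\ell_ca_c$ at $c$. The residue theorem gives $\sum\ell_ca_c=0$, as required.
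\end{proof}

\subsection{}\label{subsec:lift}
We now lift a symbol to an $n$-differential. Let $n\ge2$, and let $T=C\times(\PP^1)^{n-1}$, with coordinates $u_1,\ldots,u_{n-1}$ on the last factors. Put $u_n=t/(u_1\cdots u_{n-1})$. Choose a birational morphism $\pi:T'\to T$ and a pair $(T',D)$ with the following properties: the map
$$u=(u_1,\ldots,u_n):T'\to(\PP^1)^n$$
is a morphism, and $D$ contains $u_i^{-1}\{0,1,\infty\}$ for all $i$. Let ${\rm pt}$ denote the class of a point of $(\PP^1)^{n-1}$.

\begin{prop}\label{prop:lift}
The tensor
$$q=g\,\dlog(1-u_1)\otimes\cdots\otimes\dlog(1-u_n)$$
is a split $n$-differential on $(T',D)$, and $\Res q=\pi^*([g,t]\times{\rm pt})$.
\end{prop}
\begin{proof}
Write $g=g_0+g_1/t$ locally on $C$. By \eqref{eq:basic},
\begin{equation}\label{eq:n}
q=g_0\bigotimes_i\dlog(1-u_i)+g_1\bigotimes_i\dlog(1-u_i^{-1}).
\end{equation}
Let $\Lambda=\Omega^1_{\PP^1}(\log\{0,1,\infty\})$. The formula shows that $q$ comes from a global section $s$ of $\bigotimes u_i^*\Lambda$. So $q$ is logarithmic and split.

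Let $f:T'\to C$ be the projection. It induces an isomorphism on $CH_0$, so it suffices to prove $f_*\Res q=[g,t]$.

Let $e\in\{0,1,\infty\}^n$. Residues identify the fibre of $\Lambda^{\boxtimes n}$ at $e$ with $k$. The values of $s$ thus define a locally constant function $s_e$ on the projective set $u^{-1}(e)$. Let
$$Z_e=u_1^*[e_1]\cdots u_n^*[e_n]\in CH_0(u^{-1}(e))$$
be the refined intersection of Cartier divisors (\cite{Fu}, chapter 2). On $u_i^*\Lambda$, the map $\res_v$ is zero unless $u_i(D_v)$ is a point $e_i\in\{0,1,\infty\}$. In that case it is the residue at $e_i$, times the multiplicity of $D_v$ in $u_i^*[e_i]$. Expanding the products $Z_e$, we find
\begin{equation}\label{eq:sum}
\Res q=\sum_e s_e\,Z_e.
\end{equation}

By \eqref{eq:n}, $s_e=\epsilon_0(e)g_0+\epsilon_1(e)g_1$. Here $\epsilon_0(e)$ and $\epsilon_1(e)$ are the coefficients of $e$ in the zero-cycles $([1]-[\infty])^{\times n}$ and $([1]-[0])^{\times n}$. So only points $e$ of $\{1,\infty\}^n\cup\{0,1\}^n$ contribute to \eqref{eq:sum}.

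Such a point has a neighbourhood $U$ on which the product of the coordinates is a morphism $m:U\to\PP^1$. Form $U\times_{\PP^1}C$ by means of $m$ and $t$. It is finite and flat over $U$, and its generic fibre is the spectrum of the field $K(u_1,\ldots,u_{n-1})$. Hence it is integral, and $u^{-1}(U)\to U\times_{\PP^1}C$ is proper and birational. Intersection with Cartier divisors commutes with proper pushforward and flat pullback. It follows that
$$f_*Z_e=t^*[m(e)]$$
as zero-cycles on the finite set $t^{-1}(m(e))$.

For $e=(1,\ldots,1)$ we have $\epsilon_0=\epsilon_1=1$ and $m(e)=1$. The other points of $\{1,\infty\}^n$ have $m(e)=\infty$, and their coefficients $\epsilon_0(e)$ add up to $-1$. The other points of $\{0,1\}^n$ have $m(e)=0$, and their coefficients $\epsilon_1(e)$ add up to $-1$. So the direct image of \eqref{eq:sum} is the zero-cycle whose coefficient at $c\in C$ is
$$g_0(c)\ord_c(1-t)+g_1(c)\ord_c(1-t^{-1}).$$
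By \eqref{eq:one}, this is the residue of $g\dlog(1-t)$ at $c$.
\end{proof}

\section{Chern--Simons Cycles and Algebraic Equivalence}\label{sec:proofs}

\subsection{}
Let $X$ have dimension $d$, and let $2\le n\le d$. Denote by $R^n(X)\subset CH^n(X)_k$ the span of the classes $p_*\Res q$, where $p:Y\to X$ is an alteration and $q$ is a split $n$-differential on a pair $(Y,D)$.

\begin{lem}\label{lem:R}
Every $z\in R^n(X)$ is algebraically trivial. It is of the form $p_*\Res q$ with $p$ birational and $q$ symmetric. It is also of the form $p_*N_n(E,\nabla)$, with $p$ an alteration, $E$ a direct sum of line bundles, and $N_m(E,\nabla)=0$ for $0<m<n$.
\end{lem}
\begin{proof}
Write $z=\sum_j p_{j*}\Res q_j$. Pull all the $q_j$ back to one pair dominating the $Y_j$, and divide by the degrees. By lemma \ref{lem:pull} we obtain $z=p_*\sum_j\Res q'_j$, with the $q'_j$ split and on a single pair. We may choose this pair so that proposition \ref{prop:cyclic} applies to each $q'_j$. The first two assertions now follow from proposition \ref{prop:alg} and lemma \ref{lem:descent}. For the third, take the direct sum of the connections attached to the $q'_j/n$.
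\end{proof}

\begin{prop}\label{prop:key}
Let $C$ be a curve, $a\in\Pic(C)_k$ a rigid class, and $\gamma\in CH^n(C\times X)$. Then $\gamma_*a\in R^n(X)$.
\end{prop}
\begin{proof}
By theorem \ref{thm:symbols} we may assume $a=[g,t]$.

The group $CH^n(C\times X)\otimes\Q$ is spanned by Newton classes of vector bundles (\cite{Fu}, 15.2.16). A vector bundle acquires a filtration by subbundles, with quotients of rank one, after pullback by a birational morphism $W\to C\times X$. Every divisor on $W$ is a difference of very ample ones. So we may assume that $\gamma$ is the direct image of a product $A_0A_1\cdots A_{n-1}$ of very ample classes on $W$.

Choose a general member $Y_0$ of $|A_0|$, and for $1\le i<n$ a general pencil $(A_{i,b})_{b\in\PP^1}$ in $|A_i|$. Put
$$Y=\{(y,b_1,\ldots,b_{n-1})\in Y_0\times(\PP^1)^{n-1}:\ y\in A_{i,b_i}\text{ for all }i\}.$$
By Bertini, $Y_0$ is a variety of dimension $d$, and the base loci of the pencils on it are smooth, of codimension $2$, and transversal. Thus $Y$ is their successive blowup, and is a variety. Being ample, $Y_0$ meets every fibre of $W\to X$. So the projection $p:Y\to X$ is an alteration.

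Let $\psi:Y\to T=C\times(\PP^1)^{n-1}$ be the other projection. The direct image in $W$ of a general fibre of $Y\to(\PP^1)^{n-1}$ has class $A_0\cdots A_{n-1}$. By the projection formula,
$$\gamma_*a=p_*\psi^*(a\times{\rm pt}).$$
If $\psi$ is not surjective this is zero, because a zero-cycle on $T$ can be moved off the image. If $\psi$ is surjective, choose a pair $(Y',D')$, birational over $Y$, on which $\psi$ lifts to a morphism of pairs $\psi':(Y',D')\to(T',D)$. Let $q$ be the differential of proposition \ref{prop:lift}. Then $\psi'^*q$ is split. By lemma \ref{lem:pull}, its residue is the pullback of $\psi^*(a\times{\rm pt})$ to $Y'$. The direct image of this in $X$ is $\gamma_*a$.
\end{proof}

\subsection{}
An algebraically trivial class $z\in CH^n(X)_k$ can be written as a finite sum
\begin{equation}\label{eq:z}
z=\sum_i\gamma_{i*}a_i,\qquad\gamma_i\in CH^n(C_i\times X),\quad a_i\in\Pic^0(C_i)_k,
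\end{equation}
where the $C_i$ are curves.

\begin{proof}[Proof of theorems \ref{thm:main} and \ref{thm:third}]
For $k=\Qb$ we have $\Omega^1_{C_i/\Q}=\Omega^1_{C_i/k}$, so the $a_i$ are rigid. By proposition \ref{prop:key}, $z\in R^n(X)$, and lemma \ref{lem:R} applies. The converse in theorem \ref{thm:third} is proposition \ref{prop:alg}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:general} (ii)]
Suppose the class $z$ in \eqref{eq:z} is rigid. Put $J=\prod\Pic^0(C_i)$, $a=(a_i)$, and $\Phi=\sum\gamma_{i*}:J(k)\to CH^n(X)$.

For each $\gamma'\in CH^{d-n+1}(X\times C')$, the composite $\gamma'_*\Phi$ is a homomorphism of abelian varieties $J\to\Pic^0(C')$. Let $B\subset J$ be the intersection of all their kernels. It is already the intersection for finitely many $\gamma'_j$. So $B$ is the kernel of
$$h=(\gamma'_{j*}\Phi)_j:J\to J'=\prod_j\Pic^0(C'_j).$$
By Poincar\'e reducibility there is $s\in\Hom(J',J)\otimes\Q$ with $hsh=h$. Put $a'=sh(a)$. Then $a-a'\in B(k)_k$, so $z'=\Phi(a')$ is incidence equivalent to $z$.

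The components of $h(a)$ are the classes $\gamma'_{j*}z$, which are rigid. The entries of $s$ are induced by correspondences between curves, and these preserve the kernel of $\cl$. Hence the components of $a'$ are rigid. By proposition \ref{prop:key}, $z'\in R^n(X)$, and we conclude by lemma \ref{lem:R}.
\end{proof}

\section{The Griffiths Group}\label{sec:griff}

\subsection{}
On a pair $(Y,D)$, write $\equiv$ for congruence modulo the span of the classes $i_{v*}\xi$, with $\xi$ homologous to zero on $D_v$. By Hodge theory, this condition on $\xi\in CH^m(D_v)_k$ can be tested in $H^m(D_v,\Omega^m_{D_v/k})$. For $k=\C$, the classes $i_{v*}\xi$ vanish in the group ${\rm Griff}^n(Y)\otimes\C$ of \cite{BE}. In codimension $2$ they are algebraically trivial. Following \cite{BE}, \S6, put $N_n(\Gamma)=(-1)^nT_0(\Gamma^{[n]})$.

\begin{prop}\label{prop:griff}
Let $\nabla,\nabla'$ be logarithmic connections on $E$, let $\Gamma$ be the system of residues of $\nabla$, and let $n\ge2$. Then
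$$N_n(E,\nabla')\equiv N_n(E,\nabla)\equiv N_n(E)-N_n(\Gamma).$$
\end{prop}
\begin{proof}
For systems $\alpha^1,\ldots,\alpha^j$ put
$$U_m(\alpha^1,\ldots,\alpha^j)=\sum_i\binom mi\,T_{m-i}(\alpha^1,\ldots,\alpha^j,\Gamma^{[i]}).$$
Suppose $j\ge1$ and $m\ge1$. By lemma \ref{lem:class}, this class is a sum $\sum_v i_{v*}\xi_v$, with
$$\cl\xi_v=\Tr\bigl(\alpha^1_v\cdot i_v^*([\alpha^2]\cdots[\alpha^j]\beta^m)\bigr).$$
Since $\beta$ vanishes relative to $k$, we get $U_m(\alpha^1,\ldots,\alpha^j)\equiv0$.

Let $\phi$ be the system of residues of $\nabla'-\nabla$, and put $\nabla_c=\nabla+c(\nabla'-\nabla)$. By cyclic invariance, the derivative of the polynomial $c\mapsto N_n(E,\nabla_c)$ is $nU_{n-1}(\phi)$, where $U$ is formed with $\nabla_c$. This is $\equiv0$ for every $c$, which gives the first congruence.

For the second, use the binomial identity
$$N_n(E)=\sum_{j=0}^n(-1)^j\binom nj\,U_{n-j}(\Gamma^{[j]}).$$
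The terms $j=0$ and $j=n$ are $N_n(E,\nabla)$ and $N_n(\Gamma)$, and the others are $\equiv0$.
\end{proof}

\subsection{}
Suppose $E$ is a direct sum of line bundles. Any logarithmic connection on $E$ can be compared with its diagonal part. By \eqref{eq:rankone} and proposition \ref{prop:rigid}, the class $N_2$ of the latter is a sum of squares of elements of $\Pic^0(Y)_k$. Hence $N_2(E,\nabla)$ is algebraically trivial. Together with theorem \ref{thm:main}, this shows that over $\Qb$ the Chern--Simons cycles of codimension $2$ coming from sums of line bundles are exactly the algebraically trivial classes.

\section{Examples}

\subsection{}
We verify the example of \ref{intro:def}. On $C:y^2+y=x^3-x$ take $t=-1/y$ and $g=x$. Then $\sO_C+\sO_C\,t^{-1}=\sO_C(3\infty)$ contains $x$, and
$$g\dlog(1-t)=x\,\dlog\frac{y+1}{y}.$$
This form is regular at $\infty$. The zeros of $y$ are $P=(0,0)$, $2P=(1,0)$ and $-3P=(-1,0)$. The zeros of $y+1$ are their negatives. In $C(k)_k$ we therefore have
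$$[g,t]=-2\bigl(0\cdot P+1\cdot2P+(-1)\cdot(-3P)\bigr)=-10P.$$
This is non-zero, since $P$ generates the infinite cyclic group $C(\Q)$ of this curve of conductor $37$.

In proposition \ref{prop:lift} take $n=2$ and $u_1=u$, so that $u_2=-1/(uy)$. The section $\dlog(1-u)$ of $u^*\Lambda$ has divisor $u^*[0]$. So proposition \ref{prop:cyclic} yields $E=\sO\oplus\sO(-u^*[0])$ with the connection matrix \eqref{eq:ex}. The class $N_2(E,\nabla)$ maps to $2[g,t]=-20P$. The same bundle carries the integrable connection $d$, whose class is zero.

\subsection{}
Over $\Qb$, every $a\in\Pic^0(C)_k$ is a single symbol. Write $a$ as the residue of a form $\alpha$ of the third kind. By Belyi's theorem \cite{Be} there is a function $t$, unramified outside $\{0,1,\infty\}$, such that $S=t^{-1}\{0,1,\infty\}$ contains the poles of $\alpha$. Then $\Omega^1_C(\log S)=t^*\Lambda$. Hence $\alpha=g\dlog(1-t)$ with $g$ a section of $\sO_C+\sO_C\,t^{-1}$. Consequently, every zero-cycle of degree $0$ on $C\times(\PP^1)^{n-1}$ is the class of a logarithmic connection of rank $n$ on a birational model.

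\subsection{}\label{ex:transc}
Over any $k$, the class $a\times{\rm pt}$ on $C\times(\PP^1)^{n-1}$, $n\ge2$, is a Chern--Simons cycle if and only if $a$ is rigid. This follows from theorem \ref{thm:general} (i), proposition \ref{prop:key} and lemma \ref{lem:R}.

Suppose $k\ne\Qb$. Let $C$ be of positive genus and defined over $\Qb$. Let $o\in C(\Qb)$, and let $c\in C(k)$ be a point not defined over $\Qb$. We claim that $[c]-[o]$ is not rigid.

Take a non-constant $h\in\Qb(C)$. Then $h(c)$ is transcendental, and $h-h(c)$ is a local parameter at $c$. Choose a derivation of $k$ which does not kill $h(c)$, and extend it by zero on $\Qb(C)$. The extension preserves $\sO_C$ and the ideal of $o$. Suppose $[c]-[o]$ were the residue of an absolute logarithmic form. Contracting this form with the derivation would give a function whose only pole is a simple pole at $c$. That is impossible in positive genus. So $\Qb$ is the only ground field over which theorem \ref{thm:main} holds.

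\begin{thebibliography}{99}

\bibitem{At} M. F. Atiyah, On the Krull--Schmidt theorem with application to sheaves, Bull. Soc. Math. France 84 (1956), 307--317.

\bibitem{Ba} P. P. Barbassa, Baum--Bott residues and rational equivalence, arXiv:2611.36300.

\bibitem{Be} G. V. Belyi, On Galois extensions of a maximal cyclotomic field, Math. USSR Izv. 14 (1980), 247--256.

\bibitem{BE} S. Bloch and H. Esnault, Algebraic Chern--Simons theory, Amer. J. Math. 119 (1997), 903--952.

\bibitem{Ca} J.-L. Cathelineau, Sur l'homologie de ${\rm SL}_2$ \`a coefficients dans l'action adjointe, Math. Scand. 63 (1988), 51--86.

\bibitem{CR} A. Chatzistamatiou and K. R\"ulling, Higher direct images of the structure sheaf in positive characteristic, Algebra Number Theory 5 (2011), 693--775.

\bibitem{ES} H. Esnault and V. Srinivas, Chern classes of vector bundles with holomorphic connections on a complete smooth complex variety, J. Differential Geom. 36 (1992), 257--267.

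\bibitem{EV} H. Esnault and E. Viehweg, Logarithmic de Rham complexes and vanishing theorems, Invent. Math. 86 (1986), 161--194.

\bibitem{Fu} W. Fulton, Intersection Theory, second edition, Springer, 1998.

\bibitem{IS1} J. N. Iyer and C. Simpson, Regulators of canonical extensions are torsion: the smooth divisor case, arXiv:0707.0372.

\bibitem{IS2} J. N. Iyer and C. Simpson, Torsion of extended Chern--Simons classes for canonical extensions of flat bundles, arXiv:2608.20877.

\bibitem{IS3} J. N. Iyer and C. Simpson, The Chern character of a parabolic bundle, and a parabolic corollary of Reznikov's theorem, in: Geometry and Dynamics of Groups and Spaces, Progr. Math. 265, Birkh\"auser, 2008, 439--485.

\bibitem{Je} B. Jessen, The algebra of polyhedra and the Dehn--Sydler theorem, Math. Scand. 22 (1968), 241--256.

\bibitem{MPS} S. Molcho, R. Pandharipande and J. Schmitt, The Hodge bundle, the universal 0-section, and the log Chow ring of the moduli space of curves, Compositio Math. 159 (2023), 306--354.

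\bibitem{Mu} J. P. Murre, Applications of algebraic $K$-theory to the theory of algebraic cycles, in: Algebraic Geometry, Sitges 1983, Lecture Notes in Math. 1124, Springer, 1985, 216--261.

\bibitem{Oh} M. Ohtsuki, A residue formula for Chern classes associated with logarithmic connections, Tokyo J. Math. 5 (1982), 13--21.

\bibitem{Re} A. Reznikov, All regulators of flat bundles are torsion, Ann. of Math. 141 (1995), 373--386.

\end{thebibliography}
\end{document}
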